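\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{xmp}{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathrm R}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tube}[1]{\,]#1[}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\res}{res}
\title{Tight crystals: the exact range of comparison\\ and descent in rigid cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

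\begin{document}
\maketitle

\begin{abstract}
Le Stum proved that constructible crystals on the adic overconvergent site are described by connections, are de Rham, and satisfy $h$-descent.
We determine how far these theorems extend.
Call a crystal \emph{tight} if its stalks are compatible with generalization of points.
The description by connections holds for all crystals, whereas the de Rham property and cohomological $h$-descent are each \emph{equivalent} to tightness.
We also replace the finite type hypothesis of the comparison theorem by a valuative criterion, so that it applies to quasi-projective schemes over $k((t))$ regarded as schemes over $k$.
Finally, tight crystals with finitely presented stalks satisfy effective $h$-descent.
This fails in countable rank, and fpqc descent fails even for the structural sheaf.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

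\subsection*{History}

Le Stum interpreted Berthelot's rigid cohomology as the cohomology of a site in \cite{LS11}, and introduced constructible coefficients in \cite{LS16}.
In \cite{LS17,LS22} he rebuilt the theory with adic spaces and locally noetherian formal schemes.
If $V$ is a geometric materialization of $X$ over an analytic space $O$ defined over $\mathbb Q$, he shows that constructible crystals on $X/O$ are equivalent to constructible modules with an overconvergent connection, and that they are de Rham \cite[theorems 6.2 and 6.16]{LS22}.
The hypothesis forces $X$ to be locally formally of finite type over the base.
He also proves total $h$-descent for constructible crystals \cite[theorem 7.8]{LS22}, following work of Chiarellotto, Tsuzuki, Zureick-Brown and Lazda \cite{CT03,Ts03,ZB14,La22}.

More recently, Qin \cite{Qi26} proved $h$-hyperdescent for the arithmetic de Rham stack over a field of characteristic $p$.
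His coefficients are solid quasi-coherent complexes, and not arbitrary sheaves of modules on adic spaces as they are here.
Beyond finite type, Lazda and P\'al \cite{LP15} defined absolute overconvergent isocrystals on varieties over $k((t))$; see also \cite{Li26}.
In their approach, the model over $k[[t]]$ is built into the notion of a frame.

\subsection*{Overview}

We call a module $\cF$ on a tube \emph{tight} if $\cO_y\otimes_{\cO_x}\cF_x\to\cF_y$ is bijective whenever $y$ is a generalization of $x$.
A crystal is tight if its realizations are.
This is a linear analog of the overconvergent sheaves of \cite[\S 8.2]{Hu96}.
It involves no finiteness condition, and every colimit of constructible crystals is tight.

We also allow more general materializations.
Partial properness is replaced by finiteness of differentials and the valuative criterion for \emph{discrete} valuation rings (definition \ref{mat}).
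For any materialization $V$ of $X$ over $O$, with $O$ defined over $\mathbb Q$, theorem \ref{main} states the following.
\begin{enumerate}
\item The category of all crystals on $X/O$ is equivalent to the category of modules with an overconvergent connection on $\tube X_V$.
\item A tight crystal is de Rham, and its cohomology is the de Rham cohomology of its realization.
\item Conversely, in positive relative dimension, a de Rham crystal is tight.
\end{enumerate}
For example, the overconvergent site of the abstract $k$-scheme $\Spec k((t))$ produces the bounded Robba ring by itself.

Theorem \ref{desc} deals with descent, in any characteristic.
\begin{enumerate}
\item A crystal satisfies cohomological $h$-descent if and only if it is tight.
\item Tight crystals with finitely presented stalks satisfy total $h$-descent.
\item All crystals satisfy total descent for the $rh$-topology.
\end{enumerate}
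Non-tight crystals exist already on the affine line, so constructibility cannot simply be dropped from Le Stum's theorems.
We also disprove two other natural extensions: effective $h$-descent in infinite rank, and descent for the fpqc, $v$- or arc-topology.
We do not determine the finest topology for which all crystals descend.

Several ideas come from elsewhere.
Abe and Lazda \cite{AL20}, on a suggestion of Le Stum, observed that proper base change fails on adic spaces as it does for the Zariski topology; our obstruction is of the same nature.
The bicomplex of section \ref{compsec} is the classical one of crystalline cohomology, in the form used in \cite{BJ11}.
The reduction of proper descent to flat descent on tubes goes back to Ogus \cite{Og84}.
Proposition \ref{infinite} is in the spirit of Gabber's example in \cite[\S 2.1]{Co06}.

\subsection*{Content}

In section one, we extend the strong fibration theorem to the new materializations.
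In section two, we prove a projection formula for tight modules.
We then show that, for any other module, it fails on a suitable double covering.
Section three is devoted to the Poincar\'e lemma, its converse, and the comparison theorem.
Section four treats descent.
The three theorems of Le Stum quoted above are not used in the proofs.

\subsection*{Notations/conventions}

\begin{enumerate}
\item The terminology is that of \cite{LS17,LS22}.
Formal schemes are locally noetherian.
Overconvergent spaces and sites are always \emph{analytic}.
An \emph{affinoid} is the adic spectrum of a complete Tate ring with a noetherian ring of definition, and $\pi$ denotes a topologically nilpotent unit.
Valuations are multiplicative, and $u^*$ is the inverse image for modules, also on tubes.
We write $\DD_V$ for the closed unit disc and $\DD^{n,-}_V$ for the open unit polydisc over $V$.
The \emph{Gauss point} $\zeta(x)\in\DD_V$ above $x$ is the valuation $\sum a_kt^k\mapsto\max|a_k(x)|$.

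\item We use the following standard facts \cite{Hu96,FK18}.
Coherent modules on an affinoid are acyclic and correspond to finite modules.
The generalizations of a point $x$ form a chain $G(x)$, which contains a unique point $[x]$ of rank one.
For $y\in G(x)$, the map $\cO_x\to\cO_y$ is faithfully flat.
A morphism $q$ sends $G(w)$ onto $G(q(w))$.
If $q$ is quasi-compact and quasi-separated, then for any abelian sheaf $\cG$ we have \cite[corollary 1.2.2]{AL20}
\begin{equation}\label{stalk}
(\R^iq_*\cG)_x=H^i(q^{-1}G(x),\cG).
\end{equation}

\item Let $(X\into P\leftarrow V)$ be an overconvergent space.
For $x\in V$, let $\kappa(x)$ be the residue field of the valuation ring of $[x]$.
Then $x\in\tube X_V$ if and only if $\Spec\kappa(x)\to P$ factors through $X$.
Thus tubes are stable under generalization and specialization.
The tube of a closed subset is open, and the tube of an open subset is closed.
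After shrinking $V$, we may assume that $\tube X_V$ is closed.
\emph{We then identify a module on the tube with its extension by zero to $V$.}
This is compatible with cohomology, and with inverse image along any morphism of the form $(X,W)\to(X,V)$.

\item Strict neighborhoods admit a right calculus of fractions \cite[\S 5]{LS17}.
The \emph{strong fibration theorem} \cite[theorem 5.21]{LS17} says that a geometric materialization $(U,W')\to(U,W)$ inducing the identity on $U$ is, locally on $W$, isomorphic to $(U,\DD^{n,-}_W)\to(U,W)$.
Crystals form a stack, and crystals on $(X,V)$ are the same as modules on $\tube X_V$ \cite[\S 3.4]{LS22}.
\end{enumerate}

\section{Materializations}

The objects of an overconvergent site are built from noetherian schemes.
We will see that, for this reason, properness only needs to be tested on discrete valuation rings, even for morphisms that are not of finite type.

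\subsection{Definition}

\begin{dfn}\label{mat}
Let $(X\into P\leftarrow V)\to(C\into S\leftarrow O)$ be a formal morphism and $\overline X$ the reduced closure of $X$ in $P$.
The morphism is a \emph{valuative materialization} if:
\begin{enumerate}
\item[(a)] $P\to S$ is formally smooth around $X$, and $\Omega^1_{A/R}\otimes_AA/I$ is finitely generated for every affine open $\Spf A\subset P$, with ideal of definition $I$, lying over an affine open $\Spf R\subset S$;
\item[(b)] $\overline X\to S_\red$ is quasi-compact and separated and, for every discrete valuation ring $\Lambda$ over $S_\red$, every $S$-morphism $\Spec\operatorname{Frac}\Lambda\to X$ extends to an $S$-morphism $\Spec\Lambda\to\overline X$;
\item[(c)] $P^\ad\times_{S^\ad}O$ is representable, and $V$ is an open neighborhood of the tube of $X$ in it.
\end{enumerate}
By a \emph{materialization}, we mean either a geometric materialization in the sense of \cite{LS22} or a valuative one.
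\end{dfn}

In both cases, $\Omega^1_V$ denotes the inverse image on $\tube X_V$ of the module of continuous differentials of $P/S$.

\begin{xmp}
Let $\mathcal V$ be a complete discrete valuation ring of mixed characteristic $p$, with perfect residue field $k$ and fraction field $K$.
Let $X$ be a locally closed subscheme of $\mathbb P^n_{k[[t]]}$, where $t=(t_1,\dots,t_d)$.
Let $P$ be the $p$-adic completion of $\mathbb P^n_{\mathcal V[[t]]}$ and $V$ its generic fiber.
Then $V$ is a valuative materialization of $X$ over $(\Spec k\into\Spf\mathcal V\leftarrow\Spa K)$.

Indeed, $t$ is a $p$-basis of $k[[t]]$, so the flat map $\mathcal V[t]\to\mathcal V[[t]]$ is formally \'etale for the $p$-adic topology.
This gives (a), and (c) is clear.
For (b), we use a classical argument of F.~K.~Schmidt.
Consider a $k$-homomorphism $k[[t]]\to\operatorname{Frac}\Lambda$.
The group $1+(t)$ is $\ell$-divisible for $\ell\ne p$, so it maps into $\Lambda^\times$.
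Hence $k[[t]]$ maps into $\Lambda$, and we conclude by properness of $\mathbb P^n$.
\end{xmp}

\subsection{The fibration theorem}

\begin{lem}\label{conormal}
Let $B$ be a noetherian ring, $D$ a $B$-algebra and $J\subset D$ an ideal.
If $D/J$ is of finite type over $B$ and $\Omega^1_{D/B}\otimes D/J$ is finitely generated, then $J/J^2$ is finitely generated.
\end{lem}

\begin{proof}
In the Jacobi--Zariski exact sequence $H_1(L_{(D/J)/B})\to J/J^2\to\Omega^1_{D/B}\otimes D/J$, both ends are finite over the noetherian ring $D/J$.
\end{proof}

\begin{lem}\label{graph}
Assume (a) and (b).
Let $\overline U$ be a reduced locally noetherian $S_\red$-scheme, $U$ a dense open subset and $U\to X$ an $S$-morphism.
Then the reduced closure $\Gamma$ of its graph in $\overline U\times_{S_\red}\overline X$ is proper over $\overline U$.
\end{lem}

\begin{proof}
We may assume that $\overline U$ and $S_\red=\Spec R$ are affine.
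A separated morphism of quasi-compact quasi-separated schemes is an affine morphism followed by a proper one \cite[theorem 1.1.3]{Te11}.
Choose such a factorization $\overline X\to Z\to S_\red$.
By closing the graph and blowing up, we find a proper map $Y\to\overline U$, which is an isomorphism over $U$, such that $U$ is the complement of a Cartier divisor in $Y$ and $U\to Z$ extends to $Y$.
Let $Y'$ be the reduced closure of $U$ in $Y\times_Z\overline X$.

It is enough to show that $Y'$ is finite over $Y$.
Indeed, $Y'$ is then proper over $\overline U\times_RZ$.
It dominates $\Gamma$, which is reduced and affine over $\overline U\times_RZ$.
So the algebra of $\Gamma$ embeds in the coherent direct image of $\cO_{Y'}$, and $\Gamma$ is finite over $\overline U\times_RZ$.

Locally, $Y=\Spec B$, $U=\Spec B[1/f]$ with $f$ a non-zero-divisor, and $Y$ maps into an affine open of $Z$ whose inverse image in $\overline X$ is $\Spec A$.
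We must show that the image of $A\to B[1/f]/B$ is killed by a power of $f$.
The associated primes of $B[1/f]/B$ are those of $B/f$, and there are finitely many.
By faithful flatness, we may replace $B$ by its complete local ring at one of them.

The normalization $\widetilde B$ of $B_\red$ is now finite over $B$.
Apply (b) to its local rings at primes of height one.
Since $Z$ is separated, the extensions land in $\Spec A$.
Hence $A\to\widetilde B[1/f]$ takes values in $\widetilde B$.
Let $D=B\otimes_RA$ and $J=\ker(D\to B_\red[1/f])$.
Then $D/J\subset\widetilde B$ is finite over $B$, and by lemma \ref{conormal} so is every $D/J^m$.
The map $D\to B[1/f]$ factors through some $D/J^m$, because the nilradical of $B[1/f]$ is nilpotent.
Its image is therefore finite over $B$.
\end{proof}

\begin{thm}\label{fib}
Let $V$ be a materialization of $X$ over $O$, and $(U,W)$ an object of $(X/O)^\dagger$.
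Then $(U,W)\times_{(X/O)^\dagger}(X,V)$ is represented by a geometric materialization
\[
p_1:(U,W')\to(U,W)
\]
inducing the identity on $U$, and $\Omega^1_{W'/W}=p_2^*\Omega^1_V$ on the tube.
In particular, $p_1$ is locally the projection of an open polydisc, and $(X,V)\to(X/O)^\dagger$ is a local epimorphism.
\end{thm}

\begin{proof}
The geometric case is in \cite[proof of theorem 1.5]{LS22}, where one takes the product of the middle formal schemes.
In the valuative case this product need not be noetherian, but a suitable completion is.

We may assume that $(U\into Q\leftarrow W)$ maps to the base by a formal morphism.
Let $\Gamma\subset Q_\red\times_{S_\red}P_\red$ be the reduced closure of the graph of $U_\red\to X$.
By lemma \ref{graph}, it is proper over $Q_\red$.
Let $Q'$ be the functor that sends a formal scheme $F$ to the set of pairs $(F\to Q,\,F\to P)$ over $S$ for which $F_\red$ maps into $\Gamma$.
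Take affine opens $\Spf B\subset Q$ and $\Spf A\subset P$ over $\Spf R\subset S$, and let $J$ be the ideal of $\Gamma$ in $D=B\otimes_RA$.
By lemma \ref{conormal}, $J/J^2$ is finite over the noetherian ring $D/J$.
Hence $\varprojlim D/J^m$ is a noetherian adic ring \cite[$0_{\mathrm I}$, \S 7.2]{EGA}.
Its formal spectrum represents the corresponding open subfunctor of $Q'$.

Thus $Q'$ is a formal scheme with $Q'_\red=\Gamma$, and $Q'\to Q$ is partially proper.
The condition defining $Q'$ inside $Q\times_SP$ is insensitive to nilpotent thickenings.
So $Q'\to Q$ is formally smooth around $U$, which embeds in $Q'$ by its graph, and $\Omega^1_{Q'/Q}$ is the inverse image of $\Omega^1_{P/S}$.
Let $W'$ be the inverse image of $V$ in $Q'^{\ad}\times_{Q^\ad}W$.
Then $(U\into Q'\leftarrow W')$ is a geometric materialization over $(U,W)$.

It remains to check the universal property.
Suppose that $(Y\into F\leftarrow Z)$ maps to $(U,W)$ and to $(X,V)$ over $(X/O)^\dagger$.
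After passing to a strict neighborhood, both morphisms are formal, they induce the same formal morphism to the base, and $Y$ is dense in $F$.
Then $F_\red$ maps into $\Gamma$, and the pair comes from a unique formal morphism to $(U\into Q'\leftarrow W')$.
Uniqueness in the overconvergent site follows, because an equality of morphisms becomes an equality of formal morphisms on some strict neighborhood.
The last assertion is the strong fibration theorem.
\end{proof}

Over the base $K$ of the example, the valuative criterion in (b) is also \emph{necessary} for $(X,V)\to(X/K)^\dagger$ to be a local epimorphism.
To see this, choose a local embedding $\Lambda\subset l[[s]]$ over $k$ with $l$ perfect, and let $\mathcal W/\mathcal V$ be complete unramified with residue field $l$.
The embedding $\Spec l((s))\into\Spf\mathcal W[[s]]$ (with the $p$-adic topology) and its generic fiber form an object of $(X/K)^\dagger$.
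A morphism to $V$, defined near the point of rank two of its tube, yields $\Spec l[[s]]\to\overline X$.
This factors through $\Spec\Lambda$.

\section{Tight crystals}

We introduce the condition that replaces constructibility, and then a way to detect its failure.

\subsection{Definition}

\begin{dfn}
A module $\cF$ on an analytic space, or on a tube, is \emph{tight} if $\cO_y\otimes_{\cO_x}\cF_x\to\cF_y$ is bijective for all $x$ and all $y\in G(x)$.
A crystal is \emph{tight} (resp.\ has \emph{finitely presented stalks}) if this holds for all its realizations.
\end{dfn}

By faithful flatness, it is enough to consider $y=[x]$.
Tightness is local.
It is preserved by inverse images, colimits, and extension by zero from a tube.
In particular, if $V$ is a materialization, then a crystal $E$ on $(X/O)^\dagger$ is tight as soon as $E_V$ is.

\begin{xmp}
\begin{enumerate}
\item Quasi-coherent modules are tight.
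Since tubes are stable under generalization, a constructible crystal is tight with finitely presented stalks.
The converse is false: take the direct sum of the overconvergent direct images of $\cO^\dagger$ from all the closed points of a curve.
\item Let $X=\mathbb A^1_k$ and $V=\mathbb P^1_K$.
The tube consists of the closed unit disc $\DD$ and one point $x$ of rank two.
Let $j:\DD\into\tube X_V$ be the inclusion.
On the tube of the diagonal, $t_1-t_2$ is topologically nilpotent, so $|t_1|\le1$ if and only if $|t_2|\le1$.
Hence $j_!\cO_\DD$ is the realization of a crystal on $(X/K)^\dagger$.
It is \emph{not} tight, because its stalk vanishes at $x$ but not at $[x]$.
\end{enumerate}
\end{xmp}

\begin{prop}\label{proj}
If $q:W\to V$ is a morphism of affinoids and $\cF$ is a tight $\cO_V$-module, then $\cF\otimes_{\cO_V}q_*\cO_W\simeq\R q_*q^*\cF$.
\end{prop}

\begin{proof}
Let $x\in V$.
On $q^{-1}G(x)$, we have $q^*\cF=\cF_x\otimes_{\cO_x}\cO_W$.
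By \eqref{stalk}, it is enough to show that
\[
M\otimes_{\cO_x}(q_*\cO_W)_x\simeq\R\Gamma(q^{-1}G(x),M\otimes_{\cO_x}\cO_W)
\]
for every $\cO_x$-module $M$.
The space $q^{-1}G(x)$ is spectral, so both sides commute with filtered colimits.
We may therefore assume that $M$ is finitely presented.
It is then the stalk of a coherent module near $x$, and the assertion follows from \eqref{stalk} and the acyclicity of coherent modules on affinoids.
\end{proof}

\subsection{The defect of a module}

\begin{lem}\label{test}
Let $\cF$ be an $\cO_V$-module which is not tight.
After replacing $V$ by a suitable affinoid over $V$, and $\cF$ by its inverse image, there exist points $x\in V$ and $y\in G(x)$, and a function $a\in\cO^+(V)$ with $1+4a\in\cO^+(V)^\times$, such that:
\begin{enumerate}
\item the complex $N=[\cO_y\otimes_{\cO_x}\cF_x\to\cF_y]$, placed in degrees $0$ and $1$, is not acyclic;
\item if $\rho:V'\to V$ is the \'etale double covering $\alpha^2-\alpha=a$, then there are points $w_1,w_2$ above $x$ and $y'$ above $y$ such that $G(w_1)$ and $G(w_2)$ form an open covering of $\rho^{-1}G(x)$, with intersection $G(y')$.
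\end{enumerate}
\end{lem}

\begin{proof}
Choose $x_0$ such that tightness fails for the pair $(x_0,[x_0])$.
For $b\in\cO^+_{x_0}$ with $|b([x_0])|=1$, the locus $|b|=1$ is a non-empty quasi-compact open subset of the chain $G(x_0)$.
It therefore has the form $G(y_b)$.
These subsets form a filtered family with intersection $\{[x_0]\}$, so a stalk at $[x_0]$ is the colimit of the stalks at the $y_b$.
Hence we can fix $b$ such that tightness fails for $(x_0,y_b)$.
In particular $|b(x_0)|<1$.

Shrink $V$ so that it is affinoid and $b\in\cO^+(V)$.
Let $\xi$ be the coordinate on $\DD_V$ and put $a=b\xi$.
Replace $V$ by the subspace $|1+4a|=1$ of $\DD_V$, and set $x=\zeta(x_0)$ and $y=\zeta(y_b)$.
The map $\cO_{y_b}\to\cO_y$ is faithfully flat, which gives (1).

Every $z\in G(x)$ is a Gauss point.
If $z\in G(y)$, then $T^2-T-\bar b\bar\xi$ is irreducible over the residue field of the valuation ring of $z$, which is a rational function field in $\bar\xi$.
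So $z$ has exactly one preimage.
If $z\notin G(y)$, then $|a(z)|<1$, and $z$ has exactly two preimages: one with $|\alpha|<1$ and one with $|\alpha-1|<1$.
Thus each of the open subsets $|\alpha-1|=1$ and $|\alpha|=1$ of $\rho^{-1}G(x)$ maps bijectively onto $G(x)$.
If $w_1,w_2$ are their points above $x$, then these subsets are $G(w_1)$ and $G(w_2)$, and (2) follows.
\end{proof}

We keep this situation, and denote by $\sigma$ the involution $\alpha\mapsto\bar\alpha=1-\alpha$.
For a smooth morphism $q:W\to V$, we write $H^i(W)$ for the hypercohomology of $q^*\cF\otimes\Omega^\bullet_{W/V}$, with the trivial connection on $q^*\cF$.

A \emph{marking} of $W$ consists of two points $v_1,v_2$ above $x$, possibly equal, and a common generalization $z$ above $y$.
For a complex $\cG$ on $W$, let $C(\cG)$ be the total complex of the difference map $\cG_{v_1}\oplus\cG_{v_2}\to\cG_z$.
The functor $C$ is exact and receives a map from $\Gamma(W,-)$, hence from $\R\Gamma(W,-)$.
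For $\cG=q^*\cF\otimes\Omega^\bullet_{W/V}$, the difference map factors as
\[
(\cF_x\otimes_{\cO_x}\Omega^\bullet_{v_1})\oplus(\cF_x\otimes_{\cO_x}\Omega^\bullet_{v_2})
\longrightarrow\cF_x\otimes_{\cO_x}\Omega^\bullet_z
\longrightarrow\cF_y\otimes_{\cO_y}\Omega^\bullet_z .
\]
This gives a morphism $C(\cG)\to N\otimes_{\cO_y}\Omega^\bullet_z$, and therefore a \emph{defect} map
\[
\delta:H^i(W)\to H^i(N\otimes_{\cO_y}\Omega^\bullet_z).
\]
By construction, $\delta$ commutes with morphisms of marked spaces and, up to sign, with multiplication by a closed relative form.
Moreover,
\begin{equation}\label{zero}
\delta=0\quad\text{if }v_1=v_2,
\end{equation}
because $\R\Gamma(W,\cG)\to C(\cG)$ then factors through the diagonal copy of $\cG_{v_1}$.

\begin{lem}\label{defect}
Mark $V'$ by $(w_1,w_2,y')$.
After shrinking $V$ around $x$, there exist $i\in\{0,1\}$ and $s\in H^i(V')$ such that $\delta(s)\neq0$ in $H^i(N)\otimes_{\cO_y}\cO_{y'}$.
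\end{lem}

\begin{proof}
By \eqref{stalk} and Mayer--Vietoris, $(\R\rho_*\cG)_x\simeq C(\cG)$ for every sheaf $\cG$ on $V'$.
Taking $\cG=\cO_{V'}$, we see that $\cO_{w_1}\oplus\cO_{w_2}\to\cO_{y'}$ is surjective.
Hence the morphism of two-term complexes $C(\rho^*\cF)\to N\otimes\cO_{y'}$ is surjective in degree $0$ and bijective in degree $1$.
It is therefore surjective on cohomology.
Its target is not acyclic, because $\cO_y\to\cO_{y'}$ is faithfully flat.
\end{proof}

\section{Cohomology}

In this section, all adic spaces are defined over $\mathbb Q$.

\subsection{The Poincar\'e lemma}

Let $u:\DD^{n,-}_V\to V$ be the projection.
We study the canonical map
\begin{equation}\label{poinc}
\cF\to\R u_{\dR}u^*\cF:=\R u_*(u^*\cF\otimes\Omega^\bullet_u).
\end{equation}

We need an estimate on denominators.
Let $A$ be the ring of an affinoid and $A_0\ni\pi$ a noetherian ring of definition.
There exists $c>0$ such that
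\begin{equation}\label{denom}
\pi^{\lceil c\log k\rceil}/k\in A_0\quad\text{for all }k\ge1.
\end{equation}
Indeed, let $\ell$ be a prime number which is not invertible in $A_0$.
A minimal prime over $\ell$ has height at most one and contains the non-zero-divisor $\pi$, so it is minimal over $\pi$.
Hence there are only finitely many such $\ell$, and each of them divides a power of $\pi$.

\begin{lem}[Poincar\'e lemma]\label{PL}
If $\cF$ is tight, then \eqref{poinc} is an isomorphism.
\end{lem}

\begin{proof}
We may assume that $V$ is affinoid.
The polydisc is the increasing union of the affinoids $\DD_m=\{|t_i^m|\le|\pi|\text{ for all }i\}$, with projections $q_m$ to $V$.
Functions on $\DD_m$ are the series $\sum a_kt^k$ such that $\pi^{\lfloor|k|/m\rfloor}a_k\to0$.
The zero section gives a decomposition $q_{m*}\Omega^\bullet_{q_m}=\cO_V\oplus K_m$ of complexes of $\cO_V$-modules.
Let $\iota$ be the contraction with $\sum t_i\partial/\partial t_i$.
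By \eqref{denom}, the formula
\[
t^kdt_I\mapsto\frac1{|k|+|I|}\,\iota(t^kdt_I)
\]
defines an $\cO_V$-linear map $K_{m+1}\to K_m[-1]$.
By Cartan's formula, it is a homotopy between the restriction $K_{m+1}\to K_m$ and zero.

Let $\cG=u^*\cF\otimes\Omega^\bullet_u$ and let $V_0\subset V$ be open.
Proposition \ref{proj} gives
\[
H^i(q_m^{-1}V_0,\cG)=H^i(V_0,\cF)\oplus H^i(V_0,\cF\otimes K_m).
\]
The transition maps are the identity on the first summand and zero on the second.
The Milnor exact sequence then shows that $H^i(u^{-1}V_0,\cG)=H^i(V_0,\cF)$.
\end{proof}

In degree zero, no hypothesis is needed.

\begin{lem}\label{H0}
For every $\cO_V$-module $\cF$, the map $\cF\to\R^0u_{\dR}u^*\cF$ is bijective.
\end{lem}

\begin{proof}
By induction we may assume that $n=1$, and also that $V$ is affinoid.
The zero section provides a retraction.
So we must show that a global section $s$ of $u^*\cF$ with $\partial s=0$ and $s(0)=0$ vanishes.
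Fix $x\in V$, and let $\Sigma$ be the set of $w\in u^{-1}(x)$ at which the germ $s_w\in\cO_w\otimes_{\cO_x}\cF_x$ is not zero.

\emph{The origin $w_0$ is not in $\Sigma$.}
The discs $|t|\le|\pi|^j$ over neighborhoods of $x$ are cofinal among the neighborhoods of $w_0$.
By \eqref{denom}, integration is an $\cO_x$-linear endomorphism of $\cO_{w_0}$.
Hence $s_{w_0}=s(0)+\int\partial s=0$.

\emph{The set $\Sigma$ is open and closed in the fiber.}
Let $Y$ be a rational neighborhood, in some $\DD_m$, of a point of the fiber.
Let $B$ be the stalk at $x$ of the direct image of $\cO_Y$.
If $Y$ is small enough, then the germs of $s$ on $Y\cap u^{-1}(x)$ come from a horizontal element of $B\otimes_{\cO_x}\cF_x$.
The annihilator $I\subset B$ of this element is stable under $\partial$.
The maps $B\to\cO_w$ are flat, so $\Sigma\cap Y$ is the zero locus of $I$ in the fiber.
Now base change $Y$ to the completed residue field of $x$.
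We get an affinoid domain in the line over a field of characteristic zero.
There, $\partial$ lowers every positive order of vanishing, so a $\partial$-stable ideal is generated by an idempotent.
The claim follows.

\emph{The set $\Sigma$ is empty.}
Let $w\in u^{-1}(x)\cap\DD_m$.
In this quasi-compact space, $\Sigma$ and its complement are cut out by finite unions of rational subsets.
Extend the valuation $w$ to an algebraic closure $L$ of the residue field of $\cO_w$, and put $b=t(w)$.
For $e\in\{0,b\}$ and $\gamma$ in the interval $[0,|b|]$ of $|L|$, the valuation $\sum a_k(t-e)^k\mapsto\max|a_k|\gamma^k$ on $L[t]$ defines a point $\zeta(e,\gamma)$ of $u^{-1}(x)\cap\DD_m$.
A rational subset is defined by finitely many inequalities $|g|\le|h|$ between polynomials.
Its inverse image under $\gamma\mapsto\zeta(e,\gamma)$ is thus a finite union of closed intervals.
As $|L|$ is densely ordered, $[0,|b|]$ is not the disjoint union of two non-empty sets of this kind.
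So each of the two paths lies either in $\Sigma$ or in its complement.
Since $\zeta(0,0)=w_0$, $\zeta(0,|b|)=\zeta(b,|b|)$ and $\zeta(b,0)=w$, we get $w\notin\Sigma$.
\end{proof}

\subsection{The converse}

We now show that the Poincar\'e lemma characterizes tight modules.
We place the double covering of lemma \ref{test} inside a disc, realize the class $s$ as a residue, and compute this residue at the Gauss point.

\begin{prop}\label{conv}
Let $\cF$ be an $\cO_V$-module.
Assume that \eqref{poinc}, with $n=1$, is an isomorphism for the inverse image of $\cF$ on every affinoid over $V$.
Then $\cF$ is tight.
\end{prop}

\begin{proof}
Suppose not.
We place ourselves in the situation of lemmas \ref{test} and \ref{defect}, so that we have $s\in H^i(V')$ with $\delta(s)\ne0$.

Let $W\simeq\DD^-_V$ be the subspace of the affine line over $V$ where $\pi^2t$ is topologically nilpotent, and put $f=t^2-t-a$.
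We cover $W$ by the open subsets
\[
W_1=\{f\text{ is topologically nilpotent}\},\qquad W_2=\{|f|\ge|\pi|\},
\]
and set $W_{12}=W_1\cap W_2$.
On $W_1$ we have $|t|\le1$, and $f'(t)^2=1+4a+4f$ has absolute value one.
By Hensel's lemma, $f$ has a unique root $\alpha$ on $W_1$ such that $\tau=t-\alpha$ is topologically nilpotent.
This identifies $W_1$ with $\DD^-_{V'}$, with coordinate $\tau$.

The section $t=1/\pi$ takes its values in $W_2$.
Let $\widetilde H^j(W_2)$ be the kernel of the induced map $H^j(W_2)\to H^j(V)$.
By hypothesis, this section induces a bijection $H^j(W)\simeq H^j(V)$ for all $j$.
The Mayer--Vietoris sequence therefore yields a bijection
\begin{equation}\label{MV}
\widetilde H^{i+1}(W_2)\simeq\operatorname{coker}\bigl(H^{i+1}(W_1)\to H^{i+1}(W_{12})\bigr).
\end{equation}
Let $\omega\in\widetilde H^{i+1}(W_2)$ correspond to the class of $s\,d\tau/\tau$.

We use a prime to denote base change to $V'$.
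The hypothesis also holds over $V'$, and hence so does \eqref{MV}.
The space $W_1'$ is the disjoint union of the open unit discs centered at $\alpha$ and $\bar\alpha$.
On the two corresponding parts of $W'_{12}$, the class $s\,d\tau/\tau$ pulls back to $s\,dt/(t-\alpha)$ and to $\sigma^*s\,dt/(t-\bar\alpha)$ respectively.
Consider
\[
\omega'=s\,\frac{dt}{t-\alpha}+\sigma^*s\,\frac{dt}{t-\bar\alpha}\in\widetilde H^{i+1}(W_2').
\]
Each of the two forms is regular on the other disc, so $\omega'$ has the same image in the cokernel as the pullback of $\omega$.
By \eqref{MV} over $V'$, $\omega'$ \emph{is} the pullback of $\omega$.

Mark $W_2'$ by the Gauss points $(\zeta(w_1),\zeta(w_2),\zeta(y'))$.
This marking maps to the marking of $V'$.
It also maps to the marking $(\zeta(x),\zeta(x),\zeta(y))$ of $W_2$, for which $\delta$ vanishes by \eqref{zero}.
Hence
\[
0=\pm\delta(\omega')=\delta(s)\frac{dt}{t-\alpha}+\delta(\sigma^*s)\frac{dt}{t-\bar\alpha}
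\quad\text{in }H^{i+1}(N\otimes_{\cO_y}\Omega^\bullet_{\zeta(y')}).
\]
Apply lemma \ref{residue} below at $z=[y']$, with the coordinate $t-\alpha$.
It gives an $\cO_y$-linear morphism of complexes $\Omega^\bullet_{\zeta(y')}\to\Omega^\bullet_{\zeta(z)}\to\cO_z[-1]$.
Since $|\alpha-\bar\alpha|=1$, we find that the image of $\delta(s)$ in $H^i(N)\otimes\cO_z$ is zero.
As $\cO_{y'}\to\cO_z$ is faithfully flat, we get $\delta(s)=0$, which is a contradiction.
\end{proof}

It remains to construct the residue.

\begin{lem}\label{residue}
Let $z\in V$ be a point of rank one.
There exists an $\cO_z$-linear map $\res:\cO_{\zeta(z)}dt\to\cO_z$ that kills exact forms, sends $dt/t$ to $1$, and sends $dt/(t-c)$ to $0$ whenever $|c(z)|=1$.
\end{lem}

\begin{proof}
Let $V_0=\Spa(A,A^+)$ be a neighborhood of $z$, and let $g\in A^+[t]$ satisfy $g(0)=1$.
Consider the subset $|tg|=1$ of $\DD_{V_0}$.
These subsets form a filtered family of quasi-compact open neighborhoods of $\zeta(z)$.
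A point of their intersection lies above $z$, and the residue class of $t$ at this point is transcendental over $\kappa(z)$.
So the intersection is $\{\zeta(z)\}$.
By compactness of the constructible topology, the family is cofinal among the neighborhoods of $\zeta(z)$.

Let $A_0\ni\pi$ be a ring of definition containing the coefficients of $g$.
The ring of our subset is obtained from $A_0[t,1/tg]$ by $\pi$-adic completion and inversion of $\pi$.
Expand in $A_0((t))$, take the coefficient of $t^{-1}$, and extend by continuity.
The resulting maps are compatible and have the required properties.
\end{proof}

\subsection{The comparison theorem}\label{compsec}

Let $V$ be a materialization of $X$ over $O$, and $p:\tube X_V\to\tube C_O$ the structural map.
By theorem \ref{fib}, the \v Cech nerve of $(X,V)\to(X/O)^\dagger$ is representable.
Let $Z_\bullet$ be the simplicial ringed space formed by its tubes, so that $Z_0=\tube X_V$.
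A crystal $E$ on $(X/O)^\dagger$ is the same thing as a module $E_V$ with a descent datum $p_2^*E_V\simeq p_1^*E_V$ on $Z_1$, that is, an overconvergent stratification.
We write $E_\bullet$ for its realization on $Z_\bullet$.

Let $r:Z_{\bullet+1}\to Z_\bullet$ forget the last factor, and let $e:Z_{\bullet+1}\to Z_0$ be the last projection.
Let $\mathcal K=r^*E_\bullet\otimes\Omega^\bullet_r$ be the relative de Rham complex.
Since $E$ is a crystal, theorem \ref{fib} gives $\mathcal K^j=e^*(E_V\otimes\Omega^j_V)$.
Now $e$ comes from the \v Cech nerve of $p_2$, which has a section.
Hence
\begin{equation}\label{cech}
\R e_*\mathcal K^j=E_V\otimes\Omega^j_V .
\end{equation}
Thus $\R e_*\mathcal K$ is a complex with terms $E_V\otimes\Omega^j_V$.
Its differential $\nabla$ is characterized by the identity $p_2^*(\nabla m)=d_{p_1}(p_2^*m)$ on $Z_1$.
For $E=\cO^\dagger$, this is the exterior differential of $\Omega^\bullet_V$; in the valuative case, we take it as the definition.
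In general, restriction to the diagonal shows that $\nabla$ is the integrable connection attached to the stratification.

As in \cite{LS22}, $\mathrm{MIC}(X,V/O)^\dagger$ is the category of modules with a connection obtained in this way, with all horizontal maps as morphisms.
The crystal $E$ is \emph{de Rham on $V$} if
\[
E_W\simeq\R p_{1,\dR}\,p_1^*E_W
\]
for every object $(U,W)$ of $(X/O)^\dagger$, with $p_1$ as in theorem \ref{fib}.
This is the condition $E\simeq\R L_{\dR}E_V$ of \cite[\S 4.5]{LS22}, written on realizations.

\begin{thm}\label{main}
Let $V$ be a geometric or valuative materialization of a formal scheme $X$ over an analytic space $O$ defined over $\mathbb Q$.
\begin{enumerate}
\item Realization is an equivalence $\mathrm{Cris}(X/O)^\dagger\simeq\mathrm{MIC}(X,V/O)^\dagger$.
\item A tight crystal $E$ is de Rham on $V$, and $\R p_{X/O*}E\simeq\R p_*(E_V\otimes\Omega^\bullet_V)$.
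\item If $\Omega^1_V$ has positive rank everywhere, then every crystal which is de Rham on $V$ is tight.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Only fullness needs a proof.
Let $\phi:E_V\to F_V$ be horizontal.
Through the stratifications, $p_2^*\phi$ becomes a map $p_1^*E_V\to p_1^*F_V$ that commutes with $d_{p_1}$.
By theorem \ref{fib} and lemma \ref{H0}, it induces on horizontal sections a map $\psi:E_V\to F_V$, and then $p_2^*\phi=p_1^*\psi$.
Restriction to the diagonal gives $\psi=\phi$.
So $\phi$ is compatible with the stratifications.

(2) The crystal is de Rham by theorem \ref{fib} and lemma \ref{PL}.
In particular $E_\bullet\simeq\R r_*\mathcal K$.
Let $\epsilon:Z_\bullet\to\tube C_O$ be the augmentation.
Since $(X,V)\to(X/O)^\dagger$ is a local epimorphism, we have $\R p_{X/O*}E\simeq\R\epsilon_*E_\bullet$ (see \cite[proof of lemma 4.5]{LS22}).
Using $\epsilon r=pe$ and \eqref{cech}, we obtain
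\[
\R p_{X/O*}E\simeq\R\epsilon_*\R r_*\mathcal K\simeq\R p_*\R e_*\mathcal K\simeq\R p_*(E_V\otimes\Omega^\bullet_V).
\]

(3) For every object $(U,W)$, and locally on $W$, the map \eqref{poinc} for $E_W$ is an isomorphism for some $n\ge1$.
The disc is a retract of the polydisc over $W$, so it is also an isomorphism for $n=1$.
This applies as well to $(U,W_1)$ for every affinoid $W_1$ over $W$.
Hence $E_W$ is tight by proposition \ref{conv}.
\end{proof}

\begin{xmp}
\begin{enumerate}
\item Let $X=\Spec k((t))$, and let $V$ be the generic fiber of the $p$-adic formal scheme $\Spf\mathcal V[[t]]$.
The tube is a chain of two points.
Its local rings are the bounded Robba ring $\mathcal E^\dagger$ at the closed point and the Amice ring $\mathcal E$ at the other one.
So tight crystals on $(X/K)^\dagger$ are equivalent to $\mathcal E^\dagger$-vector spaces $M$ with an overconvergent connection, and
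\[
\R\Gamma((X/K)^\dagger,E)\simeq[M\xrightarrow{\ \nabla\ }M\,dt].
\]
The left hand side involves neither the valuation nor the topology of $k((t))$.
\item If $E$ is not tight, then the failure is visible on cohomology after a base change.
By proposition \ref{conv}, there is an object $(U,W)$ for which the comparison map from $\R p_{U/W*}E=E_W$ to the de Rham cohomology on the materialization $\DD^-_W$ is not an isomorphism.
\end{enumerate}
\end{xmp}

\section{Descent}

We now drop the hypothesis on the characteristic.
\emph{Total descent} means universal cohomological descent together with universal effective descent.
We use the following formal facts from \cite[\S 7 and appendix]{LS22}.

For each of our classes of crystals, the families of universal cohomological (resp.\ total) descent form a topology in which local epimorphisms are coverings.
In particular, they are stable under base change and composition, and a family that is refined by one of them is again one of them.
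For a formal morphism of finite type, descent for crystals amounts to descent for modules on the tubes, after every base change (proposition 7.1 there).
It therefore holds when the morphism induces an isomorphism on the germs of the tubes.

\subsection{Finite coverings}

\begin{prop}\label{finite}
Let $\rho:W\to V$ be a finite free surjective morphism of affinoids.
Then $\rho$ satisfies cohomological descent for tight modules, and effective descent for tight modules with finitely presented stalks.
\end{prop}

\begin{proof}
By proposition \ref{proj}, the \v Cech complex of a tight module $\cF$ is the Amitsur complex $\cF\otimes(\rho_*\cO_W)^{\otimes(\bullet+1)}$, which is a resolution of $\cF$.
This proves cohomological descent and, by adjunction, full faithfulness of the functor to descent data.

Let $\cG$ be a tight $\cO_W$-module with finitely presented stalks and a descent datum.
Let $\cF\subset\rho_*\cG$ be the subsheaf of sections that are compatible with the datum.
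Fix $x\in V$, and let $w_1,\dots,w_r$ be the points above $x$.
Finite morphisms are specializing, so $\Sigma=\rho^{-1}G(x)$ is the union of the $G(w_j)$.
A subset of $\Sigma$ with open trace on each $G(w_j)$ is open, because its complement is pro-constructible and stable under specialization.

We claim that $\cG_{|\Sigma}$ is finitely presented.
Given $w\in\Sigma$, choose a coherent module $\mathcal H$ near $w$ and a map $\mathcal H\to\cG$ which is bijective at $w$.
By tightness, $\cG$ is finitely presented on each $G(w_j)$.
So the locus where the map is bijective has open trace on each $G(w_j)$, and it is open in $\Sigma$.
This proves the claim.

Finitely presented modules and their morphisms spread out from a filtered intersection of quasi-compact open subsets of a spectral space \cite[chapter 0, \S 4.2]{FK18}.
Hence $\cG_{|\Sigma}$ and its datum extend to a coherent module with descent datum over an affinoid neighborhood $V_0$ of $x$.
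By faithfully flat descent for rings, this comes from a coherent module $\cF_0$ on $V_0$.
By \eqref{stalk}, $\cF$ and $\cF_0$ have the same restriction to $G(x)$.
As $x$ is arbitrary, $\cF$ is tight with finitely presented stalks, and $\rho^*\cF\simeq\cG$.
\end{proof}

\subsection{The $h$-topology}

The next lemma takes the place of flattening and induction on the dimension in \cite{Ts03,LS22}.
A morphism is \emph{completely decomposed} if every point of the target with values in a field lifts to the source.

\begin{lem}\label{multi}
Let $(X\into P\leftarrow V)$ be an overconvergent space with $X$ a scheme, and let $Y\subset\mathbb P^n_X$ be a closed subscheme that surjects onto $X$.
Then every $x\in\tube X_V$ has an affinoid neighborhood $V_0$ for which there exists a formal morphism
\[
(Y\into\mathbb P^n_P\leftarrow W)\to(X\into P\leftarrow V_0)
\]
such that $\rho:W\to V_0$ is finite free surjective and $\tube Y_W=\rho^{-1}(\tube X_{V_0})$.
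If $Y\to X$ is completely decomposed, one can take $W=V_0$.
\end{lem}

\begin{proof}
Choose a closed point of the fiber of $Y$ over $\Spec\kappa(x)\to X$, and choose it rational in the completely decomposed case.
After permuting the homogeneous coordinates, it is defined in $\mathbb A^n_{\kappa(x)}$ by polynomials $\bar g_1,\dots,\bar g_n$, where $\bar g_i\in\kappa(x)[t_1,\dots,t_i]$ is monic in $t_i$.
The residue field of $\cO_x$ is dense in that of $\cO_{[x]}$.
So we can lift the $\bar g_i$ to polynomials $g_i$ of the same shape over an affinoid neighborhood $V_0$ of $x$, with coefficients of absolute value at most one at $[x]$.
The equations $g_1=\dots=g_n=0$ define a finite free surjective morphism $\rho:W\to V_0$, and $(1:t_1:\dots:t_n)$ defines a morphism $W\to(\mathbb P^n_P)^\ad$.

Let $w\in\rho^{-1}G(x)$.
Then $[w]$ lies above $[x]$, so $|t_i([w])|\le1$ for all $i$, and the reductions of the $t_i$ satisfy the equations $\bar g_i=0$.
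Hence $\Spec\kappa(w)\to\mathbb P^n_P$ factors through $Y$.
If $\overline Y$ denotes the closure of $Y$ in $\mathbb P^n_P$, then the \emph{open} subset $\tube{\overline Y}_W$ therefore contains $\rho^{-1}G(x)$.
By compactness of the constructible topology, we may shrink $V_0$ so that $\tube{\overline Y}_W=W$.
Since $Y=\overline Y\cap\mathbb P^n_X$, the lemma follows.
\end{proof}

The $h$-topology on formal schemes is generated by Zariski coverings and partially proper surjections.
The $rh$-topology is generated by Zariski coverings and proper completely decomposed morphisms.
\emph{Descent for one of these topologies} means universal descent along $\{(X_i/V)^\dagger\to(X,V)\}$, for every overconvergent space $(X,V)$ and every covering $\{X_i\to X\}$.
For a single crystal on an overconvergent site $T$, we let $(X,V)$ run through the spaces over $T$.

\begin{thm}\label{desc}
\begin{enumerate}
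\item A crystal on an analytic overconvergent site satisfies cohomological descent for the $h$-topology if and only if it is tight.
\item Tight crystals with finitely presented stalks satisfy total descent for the $h$-topology.
\item All crystals satisfy total descent for the $rh$-topology.
\end{enumerate}
\end{thm}

\begin{proof}
For the positive assertions, it is enough to treat the generating coverings.
A Zariski covering induces, locally on $V$, a finite closed covering of the tube.
It satisfies total descent for all crystals \cite[lemma 7.5]{LS22}.
Our conditions on stalks can be checked on such a covering, because tubes are stable under generalization.

Let $Y\to X$ be partially proper and surjective.
We may localize on $V$, replace $P$ by an affine open subset that receives $V$, and replace $X$ by $X_\red$.
Indeed, the last two operations do not change the germ of the tube.
The irreducible components of $Y_\red$ are proper over $X$, and finitely many of them cover $X$.
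So we may assume that $Y$ is a proper $X$-scheme.
By Chow's lemma and noetherian induction, there is a completely decomposed morphism to $Y$ from a closed subscheme of some $\mathbb P^n_X$.
We replace $Y$ by this subscheme.
By lemma \ref{multi}, locally on $V$, the morphism $(Y/V)^\dagger\to(X,V)$ is refined by a morphism $(Y,W)\to(X,V)$ with $W\to V$ finite free surjective and $\tube Y_W$ equal to the inverse image of $\tube X_V$.
These properties are stable under base change.
Proposition \ref{finite} now gives (2) and the ``if'' part of (1).
In the completely decomposed case we have $W=V$, which gives (3).

Conversely, suppose that $E$ satisfies cohomological $h$-descent and that some realization $\cF=E_V$ on a space $(X\into P\leftarrow V)$ is not tight.
We may assume that we are in the situation of lemmas \ref{test} and \ref{defect}.
Let $L=\Spec\mathbb Z[a,1/(1+4a)]$, and let $L'\to L$ be the \'etale double covering $\alpha^2-\alpha=a$.
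The function $a$ makes $(X\times L\into P\times L\leftarrow V)$ an overconvergent space over $(X,V)$, with the same tube.
Moreover, $(X\times L',V')\to(X\times L,V)$ is a geometric materialization of an $h$-covering.
By theorem \ref{fib} and our hypothesis, $\rho:V'\to V$ satisfies cohomological descent for $\cF$.

Let $B=(\rho_*\cO_{V'})_x$.
This is a Galois algebra over $\cO_x$ with group $\langle\sigma\rangle$, and $M^j=(\R^j\rho_*\rho^*\cF)_x$ is a $B$-module with a semilinear action.
By Galois descent, $M^j=B\otimes_{\cO_x}(M^j)^\sigma$ and $H^k(\langle\sigma\rangle,M^j)=0$ for $k>0$.
The \v Cech spectral sequence then gives $(M^0)^\sigma=\cF_x$ and $(M^1)^\sigma=0$.
So $M^0$ and $M^1$ are generated over $B$ by classes that come from neighborhoods of $x$ in $V$.
The map $\delta$ is $B$-linear, and it kills these classes by \eqref{zero}.
This contradicts lemma \ref{defect}.
\end{proof}

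\subsection{Two counterexamples}

We finally show that, in assertion (2) of the theorem, one can neither drop the finiteness condition nor pass to the fpqc topology.

\begin{prop}\label{infinite}
There is a descent datum on a locally free crystal of countable rank, relative to an \'etale double covering, which does not come from any crystal.
\end{prop}

\begin{proof}
Let $R$ be the $p$-adic completion of $\mathbb Z_p[a]_{(p,a)}$.
Let $P=\Spf R$, $X=\Spec\mathbb F_p(a)$ and $V=\Spa(R[1/p],R)$.
The tube consists of the point $y$ defined by $|a|=1$ and one specialization $x$.
The equation $\alpha^2-\alpha=a$ defines an \'etale double covering of $P$, hence a geometric materialization $(X',V')\to(X,V)$.
Its tube is $\{y',w_1,w_2\}$, as in lemma \ref{test}.
A descent datum is a $\sigma$-equivariant module on this tube.

The ring $F=\cO_{y'}$ is a quadratic extension of the field $\cO_y$.
By faithful flatness, $F_1=\cO_{w_1}$ is a subfield of $F$.
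The root $\alpha\in a\mathbb Z_p[[a]]$ gives a map $F\to\mathcal E$ that sends $F_1$ into $\mathcal E^\dagger$.
Hence $c=\sum_{j\ge0}p^ja^{-j^2}$ belongs to $F\setminus F_1$.

Let $H$ be the $F$-vector space with basis $(e_j)_{j\ge0}$.
Let $\sigma$ act semilinearly on $H$, fixing the basis formed by the $e_{2j}+\alpha e_{2j+1}$ and the $e_{2j+1}$.
Let $M$ be the $F_1$-span of the basis formed by the $e_{2j}$ and the $e_{2j+1}+ce_{2j+2}$.
The stalks $H$, $M$ and $\sigma(M)$ at $y'$, $w_1$ and $w_2$ define a locally free equivariant module.

If it descended, then $H$ would be spanned by $M\cap H^\sigma$.
So $e_0$ would lie in a subspace $H_0$ spanned by finitely many vectors of $M\cap H^\sigma$.
The subspace $H_0$ is defined over $\cO_y$, and $1,\alpha$ are linearly independent over $\cO_y$.
The relation $e_{2j}=(e_{2j}+\alpha e_{2j+1})-\alpha e_{2j+1}$ then shows that $e_{2j}\in H_0$ implies $e_{2j+1}\in H_0$.
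In the same way, using $F_1$ and $c$, $e_{2j+1}\in H_0$ implies $e_{2j+2}\in H_0$.
So $H_0$ contains all the $e_j$, which is absurd.
\end{proof}

\begin{prop}
The morphism $(\overline{\mathbb F}_p/\mathbb Q_p)^\dagger\to(\mathbb F_p/\mathbb Q_p)^\dagger$ satisfies neither cohomological descent for $\cO^\dagger$, nor effective descent for free crystals of rank two.
In particular, descent fails for the fpqc, $v$- and arc-topologies.
\end{prop}

\begin{proof}
Identify the Galois group of $\mathbb F_p$ with $\widehat{\mathbb Z}$.
Since $\widehat{\mathbb Z}/\mathbb Z$ is a non-zero $\mathbb Q$-vector space, there is a non-zero homomorphism $\chi:\widehat{\mathbb Z}\to\mathbb Q$ that kills the Frobenius.
For an object $(U,W)$, two morphisms $U\to\Spec\overline{\mathbb F}_p$ differ by a \emph{locally constant} function $U\to\widehat{\mathbb Z}$, because $U$ is locally connected.
The tubes of the connected components of $U$ are open in $\tube U_W$.
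So $\chi$ defines a \v Cech $1$-cocycle with values in $\cO^\dagger$.

Let $L=W(\overline{\mathbb F}_p)[1/p]$.
Suppose that this cocycle is a coboundary.
Evaluating on $(\Spec\overline{\mathbb F}_p,\Spa L)$ and its automorphisms, we find $c\in L$ with $\chi(g)=g(c)-c$ for all $g$.
Then $c$ is fixed by the Frobenius, so $c\in\mathbb Q_p$ and $\chi=0$, a contradiction.
Hence the first \v Cech cohomology group is not zero.
Under cohomological descent, it would inject into $H^1(\Spa\mathbb Q_p,\cO)=0$.

Likewise, the matrix $\left(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\right)$ is a descent datum on $(\cO^\dagger)^2$.
By the same computation, the invariants of the corresponding semilinear action on $L^2$ all lie on the first axis.
They do not span $L^2$, so the datum is not effective.
\end{proof}

\end{document}
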